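\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Supercritical NLS without Sobolev bounds]{Radiation and concentration for the mass-supercritical nonlinear Schr\"odinger equation without Sobolev bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the focusing mass-supercritical nonlinear Schr\"odinger equation using only the bound on their mass. For $d\geq5$ and $0<s_c<\frac{d(d-4)}{10d+16}$, we show that every global solution is the sum of a free wave and a remainder that does not disperse. No symmetry or Sobolev bound is assumed. The result applies to weak solutions, which we construct for all $L^2$ data. For $d\geq16$ the range contains every intercritical power and extends beyond the energy-critical one. For radial data we prove companion results, away from the origin, for all $d\geq2$ and all subquintic mass-supercritical powers. The main step is a double Duhamel estimate in phase space that holds beyond scaling.
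\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\begin{cases}(i\partial_t+\Delta)u=-|u|^pu,\\ u(0)=u_0\in L^2(\R^d),\end{cases}
\end{equation}
with $p>\frac4d$. Regular solutions conserve the \emph{mass} $M(u)=\|u\|_{L^2}^2$. The symmetry $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves the $\dot H^{s_c}$ norm of the data, where
\[
s_c=\tfrac d2-\tfrac2p>0,
\]
so the mass is a supercritical quantity.

When $0<s_c<1$, solutions with mass-energy and gradient below those of the ground state scatter; see \cite{FXC}, and see Arora, Dodson and Murphy \cite{ADM} for a short proof in the radial planar case. The threshold hypothesis first supplies a uniform $H^1$ bound, on which the rest of the argument depends. Without it solutions may blow up \cite{Glassey,LY}, and it is not known whether the global ones stay bounded in $H^1$. Our aim is to describe the solutions with no such bound.

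If $p<1$, then $|u|^pu\in L^{2/(1+p)}$ for $u\in L^2$. In this case a \emph{global weak solution} is a bounded, weakly continuous map $u:[0,\infty)\to L^2$ that solves \eqref{nls} in the sense of distributions. Any global $H^1$ solution is an example, however fast its gradient grows. We work in the range
\begin{equation}\label{range}
d\geq5,\quad \tfrac4d<p<\tfrac{5d+8}{d(d+3)},\qtq{that is,}0<s_c<\tfrac{d(d-4)}{10d+16}.
\end{equation}
This forces $p<1$. The upper bound on $s_c$ grows like $d/10$ and exceeds $1$ for $d\geq16$.

\begin{theorem}\label{T1}
Assume \eqref{range}. There exists $\sigma=\sigma(d,p)>0$ with the following property. Let $u$ be a global weak solution with $\sup_tM(u(t))\leq M_0$. Then $e^{-it\Delta}u(t)$ has a weak limit $u_+\in L^2$ as $t\to\infty$, and $v(t)=u(t)-e^{it\Delta}u_+$ satisfies
\[
\limsup_{T\to\infty}\int_T^{T+1}\!\!\int_{\{|v(t,x)|\leq\eps\}}|v(t,x)|^2\,dx\,dt\lesssim_{M_0}\eps^\sigma\qtq{for all}0<\eps\leq1.
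\]
\end{theorem}

Thus a single free wave carries all of the mass that disperses. Up to an error $\mathcal O(\eps^\sigma)$, the mass of $v$ stays on the set $\{|v|>\eps\}$, which has measure at most $4M_0\eps^{-2}$. We obtain a scattering criterion of the kind used in \cite{ADM}, with the $H^1$ bound removed.

\begin{corollary}\label{C}
In Theorem~\ref{T1}, suppose that $u$ conserves mass and that
\[
\liminf_{T\to\infty}\int_T^{T+1}\!\!\int|u|^{p+2}\,dx\,dt=0.
\]
Then $\|u(t)-e^{it\Delta}u_+\|_{L^2}\to0$ as $t\to\infty$.
\end{corollary}

Theorem~\ref{T1} has content for every initial datum.

\begin{theorem}\label{T2}
Assume \eqref{range}. Every $u_0\in L^2(\R^d)$ gives rise to a global weak solution with $M(u(t))\leq M(u_0)$. In particular, every solution that blows up in finite time extends to a global weak solution.
\end{theorem}

For radial data we can reach low dimensions and larger powers, including the cubic equation on $\R^3$ and the setting of \cite{ADM} with $2<p<4$. By a \emph{radial solution off the origin} we mean a bounded, weakly continuous, radial $u:[0,\infty)\to L^2$ such that
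\begin{equation}\label{class}
|x|^{\frac{d-1}2}u\in L_t^4L_x^\infty([0,T]\times\{|x|>r_0\})\qtq{for all}T,r_0>0,
\end{equation}
and such that \eqref{nls} holds in distributions on $\{x\neq0\}$. Global radial $H^1$ solutions qualify, by the radial Sobolev embedding.

\begin{theorem}\label{T3}
Let $d\geq2$ and $\frac4d<p<4$.
\begin{itemize}
\item[(i)] Every radial $u_0\in L^2$ gives rise to a radial solution off the origin with $M(u(t))\leq M(u_0)$. If $p<1$, it can be taken to be a global weak solution. Every radial $H^1$ blowup solution extends to a radial solution off the origin.
\item[(ii)] For every radial solution off the origin there exists $u_+\in L^2$ such that
\[
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{L^2(|x|\geq t^\gamma)}=0\qtq{for all}\gamma>\max\{\tfrac12,\tfrac2{(d-1)p}\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proofs do not use the sign of the nonlinearity. These results fall short of soliton resolution, since we do not identify $v$. We do not claim that the solutions are unique or that \eqref{range} is optimal. For $5\leq d\leq15$ it covers only part of the interval $0<s_c<1$.
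\end{remark}

The closest predecessor of Theorem~\ref{T1} is Tao's attractor theorem \cite{TaoAttr} for $d\geq5$ and $0<s_c<1$. It assumes a uniform $H^1$ bound and reaches the stronger conclusion that the remainder approaches a sum of translates of elements of a compact set. For radial solutions bounded in $H^1$, see also \cite{TaoRad,LS}; for the construction of the free channel with general interactions, see \cite{SW}. In the mass-critical case, Tao \cite{TaoWeak} constructed global weak solutions for $d\geq4$ by restarting the $L^2$ local theory at each blowup time. That local theory is unavailable for $p>\frac4d$. Continuation through collapse has also been studied for particular solutions, and by formal and numerical methods \cite{Merle,FK,Ruf}.

Theorems~\ref{T1} and~\ref{T2} come from one linear principle. Suppose that $u$ is bounded in $L^2$ and that $(i\partial_t+\Delta)u$ is bounded in $L^{2/(1+p)}$. At small scales this source is far too large for Strichartz estimates. We show that a wave which the source emits and later reabsorbs must nevertheless occupy a small region of phase space, so that it is small in $L^1$. Off this region, the increments of $e^{-it\Delta}u(t)$ are almost orthogonal, and the mass bound then forces them to be small on average.

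Pairing past and future Duhamel integrals is an idea from \cite{CKSTT,TaoAttr}. Discarding some wave packets in $L^1$ and treating the others by refined decoupling follows the pattern of Guth, Iosevich, Ou and Wang \cite{GIOW}; we use decoupling through a weighted inequality of Carbery, Iliopoulou and Wang \cite{CIW}. Theorem~\ref{T3} relies instead on a splitting into incoming and outgoing waves, as in \cite{Enss,TaoRad,TaoWeak}.

\section{Preliminaries}

Implicit constants, and exponents denoted by $C$, may depend on $d$ and $p$. Until Section~\ref{S:radial} we assume \eqref{range} and set
\[
q=\tfrac2{1+p},\qquad\rho=\tfrac{2(d+2)}{d+4},\qquad\alpha=\tfrac{dp}4-1.
\]
Then $1<q<\rho<2$. The upper bound in \eqref{range} is equivalent to $\alpha\frac{d+2}{1-p}<\frac d4$. Hence $0<\alpha<\frac14$, and we may fix
\begin{equation}\label{nu}
\nu>\tfrac{d+2}{1-p}\qtq{such that}b:=\tfrac d4-\alpha\nu>0.
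\end{equation}

For $0<\eps\leq1$ we define
\[
\|f\|_{(\eps)}=\inf\{\|f_1\|_{L^2}+\eps\|f_2\|_{L^1}:f=f_1+f_2\},
\]
so that $\|f\|_{(\eps)}\leq\|f\|_{(1)}\leq\|f\|_{L^2}$. Pairing $f$ with $f1_{|f|\leq\eps}$ gives
\begin{equation}\label{level}
\int_{|f|\leq\eps}|f|^2\,dx\leq(1+\|f\|_{L^2})\|f\|_{(\eps)}.
\end{equation}

\subsection{Linear estimates}
We use the Strichartz estimates \cite{KT}, the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}\|_{L^q\to L^{q'}}\lesssim|t|^{-\frac{dp}2}=|t|^{-2-2\alpha},
\end{equation}
and local smoothing \cite{CS,Sjolin,Vega}: if $B$ is a unit ball and $P_{>N}$ is a smooth projection to frequencies $|\xi|\gtrsim N\geq1$, then
\begin{equation}\label{smooth}
\|P_{>N}e^{it\Delta}f\|_{L^2(\R\times B)}\lesssim N^{-\frac12}\|f\|_{L^2}.
\end{equation}

We also need two results from restriction theory. The first is Tao's bilinear estimate \cite{TaoBil}. If $\hat f,\hat g$ are supported in cubes of side $N$ at distance $\sim N$, and $\ell>\frac{d+3}{d+1}$, then
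\begin{equation}\label{bil}
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^\ell(\R^{1+d})}\lesssim_\ell N^{d-\frac{d+2}\ell}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
The second is \cite[Theorem 1.2]{CIW}, applied to the paraboloid. If $\hat f$ is supported in a fixed ball, $B_R\subset\R^{1+d}$ is a ball of radius $R\geq1$, $V\geq0$ and $\theta>0$, then
\begin{equation}\label{ciw}
\iint_{B_R}V|e^{it\Delta}f|^2\lesssim_\theta R^\theta\sup_{\mathsf T}\Bigl(\iint_{\mathsf T}V^{\frac{d+2}2}\Bigr)^{\frac2{d+2}}\|f\|_{L^2}^2,
\end{equation}
where $\mathsf T$ runs over tubes of radius $R^{1/2}$ and length $R$. Combining the two removes the restriction on frequencies.

\begin{lemma}[Weighted estimate]\label{L:weight}
Let $V\geq0$ on $[0,1]\times\R^d$, and let $[V]$ be the supremum of $\|V(t)\|_{L^{(d+2)/2}(B)}$ over all times $t$ and unit balls $B$. For $\theta>0$ and dyadic $N\geq1$,
\[
\int_0^1\!\!\int V|e^{it\Delta}f|^2\,dx\,dt\lesssim_\theta\Bigl(N^\theta[V]+N^{-\frac2{2d+5}}\|V\|_{L_{t,x}^{(2d+5)/4}}\Bigr)\|f\|_{L^2}^2.
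\]
\end{lemma}

\begin{proof}
We first show that the term $N^\theta[V]$ suffices when $\hat f$ is supported in a cube of side $N$. Galilean boosts preserve $[V]$, so we may center the cube at the origin. Replace $f$ by $N^{-d/2}f(x/N)$ and $V$ by $\tilde V=N^{-2}V(t/N^2,x/N)$. The integral is unchanged and now extends over $[0,R]\times\R^d$, with $R=N^2$. The integral of $\tilde V^{(d+2)/2}$ over a space-time cube of side $N$ is $\mathcal O(N^{-1}[V]^{(d+2)/2})$. Each tube is covered by $\mathcal O(N)$ such cubes, so the supremum in \eqref{ciw} is $\mathcal O([V])$.

Tile $\R^d$ by cubes $Q_k$ of side $R$, and write $f=\sum_kP(1_{Q_k}f)$, where $P$ is a smooth Fourier cutoff equal to one on the support of $\hat f$. For $|t|\leq R$, the kernel of $e^{it\Delta}P$ decays rapidly in the region $|x|\gg R$. On $[0,R]\times Q_j$ we apply \eqref{ciw} to the terms with $|j-k|\lesssim1$. The others are bounded pointwise by $C_KR^{-K}\sum_k\langle j-k\rangle^{-K}\|f\|_{L^2(Q_k)}$ for every $K$, while the integral of $\tilde V$ over this box is $\mathcal O(R^C[V])$. Summation in $j$ proves the claim.

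For general $f$, we may assume that $\hat f$ has compact support. Let $v_Q$ be the part of $e^{it\Delta}f$ with frequencies in a dyadic cube $Q$. The Whitney decomposition of \cite{TVV} writes $|e^{it\Delta}f|^2$ as a sum of products $v_Q\overline{v_{Q'}}$ of two types. In the first, $Q,Q'$ are equal or adjacent cubes of side $N$; the claim and Cauchy--Schwarz control these terms. In the second, $Q,Q'$ are nonadjacent cubes of side $N'\geq N$ with adjacent parents. By \eqref{bil} with $\ell=\frac{2d+5}{2d+1}$, the sum of these terms at scale $N'$ has $L^\ell$ norm $\lesssim(N')^{-2/(2d+5)}\|f\|_{L^2}^2$. We conclude by summing in $N'$ and applying H\"older's inequality.
\end{proof}

\subsection{Wave packets}
Let $\varphi$ be an $L^2$-normalized Gaussian and $\varphi_t=e^{it\Delta}\varphi$. Define
\[
\varphi_{y,\xi}(x)=(2\pi)^{-\frac d2}e^{i\xi\cdot x}\varphi(x-y),\qquad Wf(y,\xi)=\langle f,\varphi_{y,\xi}\rangle.
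\]
Then $W:L^2(\R^d)\to L^2(\R^{2d})$ is an isometry, and
\begin{equation}\label{packet}
e^{it\Delta}\varphi_{y,\xi}(x)=(2\pi)^{-\frac d2}e^{i\xi\cdot x-it|\xi|^2}\varphi_t(x-y-2t\xi).
\end{equation}
For $|t|\leq1$ the functions $\varphi_t$ are uniformly Schwartz. Thus, for $\B\subset\R^{2d}$,
\begin{equation}\label{L1}
\sup_{|t|\leq1}\|e^{it\Delta}W^*1_\B Wf\|_{L^1}\lesssim\|Wf\|_{L^1(\B)}\leq|\B|^{\frac12}\|f\|_{L^2}.
\end{equation}

\section{Concentration estimate}

This section is linear. Its main result is the following.

\begin{proposition}\label{P:main}
Let $\Lambda\geq1$ and let $L\geq2$ be an integer. Suppose $U:[0,1]\to L^2$ is weakly continuous, with
\[
(i\partial_t+\Delta)U=G,\qquad\|U\|_{L_t^\infty L_x^2}\leq1,\qquad\|G\|_{L_t^\infty L_x^q}\leq\Lambda.
\]
Set $t_j=j/L$ and $f_j=e^{-it_j\Delta}U(t_j)$. There is a set $\B\subset\R^{2d}$ with $|\B|\lesssim L^C\Lambda^{2\nu}$ such that
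\begin{equation}\label{DD}
\int_{\R^{2d}\setminus\B}|W(f_j-f_0)|\,|W(f_L-f_k)|\,dy\,d\xi\lesssim L^{-1}\qtq{for}0\leq j<k\leq L.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to construct $\B$ for one pair $j<k$, and then take the union over pairs.

\emph{Step 1: splitting the source.} Define $\mu\geq1$ by $\Lambda\mu^{p-1}=L^{-d}$. Let $G_3$ be the restriction of $G$ to $\{|G|>\Lambda\mu^{1+p}\}$, and let $G_0=G-G_3$. The $L^q$ bound gives, at almost every time,
\begin{gather*}
\|G_3\|_{L^1}\leq\Lambda\mu^{p-1}=L^{-d},\\
\|G_0\|_{L^2}\leq K_2:=\Lambda\mu^p,\qquad\|G_0\|_{L^\rho}\leq K_1:=\Lambda\mu^{p-\frac2{d+2}}.
\end{gather*}
Let $\kappa>0$ be a parameter. Call a unit lattice cube $Q$ \emph{heavy} at time $s$ if $\int_Q|G_0(s)|^\rho>\kappa$, and let $\Omega_s$ be the union of the heavy cubes. There are at most $n:=K_1^\rho/\kappa$ of them. Put $G_2=1_{\Omega_s}G_0$ and $G_1=G_0-G_2$. By the Duhamel formula,
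\[
X:=W(f_j-f_0)=X_1+X_2+X_3,\qquad Y:=W(f_L-f_k)=Y_1+Y_2+Y_3,
\]
where
\[
X_l=-i\int_0^{t_j}We^{-is\Delta}G_l(s)\,ds,\qquad Y_l=-i\int_{t_k}^1We^{-is\Delta}G_l(s)\,ds.
\]
Note that $\|X\|_{L^2},\|Y\|_{L^2}\leq2$.

\emph{Step 2: the light cubes.} Let $V=|G_1|^{2-\rho}$. As $(2-\rho)\frac{d+2}2=\rho$, we have $[V]\lesssim\kappa^{2/(d+2)}$. The norms of $V$ in $L_{t,x}^{(d+2)/2}$ and $L_{t,x}^\infty$ are at most $(L\Lambda)^C$, whatever the value of $\kappa$. We may therefore choose a dyadic $N\leq(L\Lambda)^C$, independently of $\kappa$, so that
\[
K_1^\rho N^{-\frac2{2d+5}}\|V\|_{L_{t,x}^{(2d+5)/4}}\leq L^{-2}.
\]
For small $\theta>0$, define $\kappa$ by $K_1^\rho N^\theta\kappa^{2/(d+2)}=L^{-2}$. Cauchy--Schwarz and Lemma~\ref{L:weight} give
\[
\iint|G_1|\,|e^{is\Delta}f|\leq\Bigl(\iint|G_1|^\rho\Bigr)^{\frac12}\Bigl(\iint V|e^{is\Delta}f|^2\Bigr)^{\frac12}\lesssim L^{-1}\|f\|_{L^2}.
\]
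By duality,
\begin{equation}\label{light}
\|X_1\|_{L^2}+\|Y_1\|_{L^2}\lesssim L^{-1}.
\end{equation}
Our choice of $\kappa$ gives $n=K_1^{d+2}(L^2N^\theta)^{(d+2)/2}$. Now $\mu=(L^d\Lambda)^{1/(1-p)}$ and
\[
d+4+\tfrac{p(d+4)-2}{1-p}=\tfrac{d+2}{1-p}<\nu.
\]
Thus we can fix $\theta$ so small that
\begin{equation}\label{count}
K_2^2n=\Lambda^{d+4}\mu^{p(d+4)-2}(L^2N^\theta)^{\frac{d+2}2}\leq L^C\Lambda^\nu.
\end{equation}

\emph{Step 3: integrals along rays.} For $a=a(s,z)\geq0$, set
\[
\mathcal R^-a(y,\xi)=\int_0^{t_j}a(s,y+2s\xi)\,ds,\qquad\mathcal R^+a(y,\xi)=\int_{t_k}^1a(s,y+2s\xi)\,ds.
\]
The map $(y,\xi)\mapsto(y+2s\xi,y+2s'\xi)$ has Jacobian $(2|s-s'|)^d$, and $t_k-t_j\geq L^{-1}$. Hence
\begin{equation}\label{rays}
\int\mathcal R^-a\cdot\mathcal R^+a'\,dy\,d\xi\leq L^d\|a\|_{L_s^\infty L_z^1}\|a'\|_{L_s^\infty L_z^1}.
\end{equation}
Let $\zeta(s,z)=\langle\operatorname{dist}(z,\Omega_s)\rangle^{-d-1}$, with $\zeta=0$ if $\Omega_s$ is empty. Then $\|\zeta(s)\|_{L^1}\lesssim n$. Define
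\[
Z^\pm=\mathcal R^\pm\zeta,\qquad A^\pm=\mathcal R^\pm\bigl(|G_3|*\langle\cdot\rangle^{-d-1}\bigr).
\]
By \eqref{packet}, $|X_3|\lesssim A^-$ and $|Y_3|\lesssim A^+$. By \eqref{rays},
\begin{equation}\label{three}
\int Z^-Z^+\lesssim L^dn^2,\qquad\int Z^\mp A^\pm\lesssim n,\qquad\int A^-A^+\lesssim L^{-d}.
\end{equation}

To treat $G_2$, let $\Gamma_s(z,\xi)=|(We^{-is\Delta}G_2(s))(z-2s\xi,\xi)|$. By \eqref{packet} and Plancherel's theorem,
\[
\int\Gamma_s(z,\xi)^2\,d\xi=\int|G_2(s,x)|^2|\varphi_s(x-z)|^2\,dx.
\]
For $x\in\Omega_s$ we have $\zeta(s,z)^{-1}\leq\langle x-z\rangle^{d+1}$. Therefore $\iint\zeta^{-1}\Gamma_s^2\,dz\,d\xi\lesssim K_2^2$, with the convention $0/0=0$. Cauchy--Schwarz in $s$ now yields
\[
\int\frac{|X_2|^2}{Z^-}\,dy\,d\xi+\int\frac{|Y_2|^2}{Z^+}\,dy\,d\xi\lesssim K_2^2.
\]
Set $H^\pm=\{Z^\pm>(LK_2)^{-2}\}$. Recalling \eqref{light}, we obtain
\begin{equation}\label{off}
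\|X-X_3\|_{L^2(\R^{2d}\setminus H^-)}+\|Y-Y_3\|_{L^2(\R^{2d}\setminus H^+)}\lesssim L^{-1}.
\end{equation}

\emph{Step 4: the exceptional set.} Let $S=L^{d+2}K_2^2n$. Then \eqref{three} implies
\begin{equation}\label{S}
|H^-\cap H^+|\lesssim S^2,\qquad\int_{H^-}A^++\int_{H^+}A^-\lesssim S.
\end{equation}
With $\eta=(L^2S)^{-1}$, define
\[
\B=(H^-\cap H^+)\cup(H^-\cap\{A^+>\eta\})\cup(H^+\cap\{A^->\eta\}).
\]
By \eqref{S} and \eqref{count}, $|\B|\lesssim L^2S^2\lesssim L^C\Lambda^{2\nu}$.

The set $H^-\setminus\B$ is disjoint from $H^+$, and the integral of $(A^+)^2$ over it is $\lesssim\eta S=L^{-2}$. By \eqref{off}, $\|Y\|_{L^2(H^-\setminus\B)}\lesssim L^{-1}$. In the same way, $\|X\|_{L^2(H^+\setminus\B)}\lesssim L^{-1}$. These two sets thus contribute $\mathcal O(L^{-1})$ to \eqref{DD}. On the complement of $H^-\cup H^+$, \eqref{off} lets us replace $X,Y$ by $X_3,Y_3$ with an error $\mathcal O(L^{-1})$. The last bound in \eqref{three} then finishes the proof.
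\end{proof}

We record the form in which the proposition will be used. Put $h_j=1_{\R^{2d}\setminus\B}Wf_j$. Then $\|h_j\|_{L^2}\leq1$, and \eqref{DD} gives
\begin{equation}\label{gram}
\langle h_j,h_k\rangle=\langle h_j,h_L\rangle+\langle h_0,h_k-h_L\rangle+\mathcal O(L^{-1})\qtq{for}j<k.
\end{equation}
Moreover, by \eqref{L1},
\begin{equation}\label{bad}
\sup_{|t|\leq1}\|e^{it\Delta}(f_j-W^*h_j)\|_{L^1}\lesssim L^C\Lambda^\nu.
\end{equation}
For a function $u$ on $[t_0,t_0+T]$, we will take
\begin{equation}\label{rescale}
U(t,x)=T^{\frac d4}u(t_0+Tt,T^{\frac12}x).
\end{equation}
This preserves the $L^2$ norm and multiplies the $L_t^\infty L_x^q$ norm of the source by $T^{-\alpha}$. Undoing it multiplies $L^1$ norms by $T^{d/4}$.

Suppose now that $u:[0,\infty)\to L^2$ is weakly continuous, with
\begin{equation}\label{hyp}
(i\partial_t+\Delta)u=F,\qquad\|u\|_{L_t^\infty L_x^2}\leq1,\qquad\|F\|_{L_t^\infty L_x^q}\leq1.
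\end{equation}
We write
\[
f(t)=e^{-it\Delta}u(t),\qquad u_\delta(t)=e^{it\Delta}\,\frac1\delta\int_0^\delta f(t+s)\,ds.
\]

\begin{proposition}\label{P:small}
There exists $\sigma_0=\sigma_0(d,p)>0$ such that \eqref{hyp} implies
\[
\sup_{t_0\geq0}\int_{t_0}^{t_0+1}\|u(t)-u_\delta(t)\|_{(1)}\,dt\lesssim\delta^{\sigma_0}\qtq{for}0<\delta\leq1.
\]
\end{proposition}

\begin{proof}
We have $u_\delta\to u$ in $L^1_{t,\mathrm{loc}}L_x^2$ as $\delta\to0$. By dyadic summation, it is enough to prove the bound for $u_{2\delta}-u_\delta$ with $\delta$ small. Let $m=\lceil\delta^{-c}\rceil$, where $c\in(0,1)$ is chosen below, and set
\[
\tau=\delta/m,\qquad L=m^2,\qquad T=L\tau=m\delta\leq1.
\]
Let $c_j=-1/m$ for $0\leq j<m$ and $c_j=1/m$ for $m\leq j<2m$. Define
\[
D(t)=\sum_jc_jf(t+j\tau),\qquad\Phi(t)=\sup_{0\leq s\leq\tau}\|e^{i(t-s)\Delta}D(t)\|_{(1)}\leq2.
\]
Since $u_{2\delta}(t)-u_\delta(t)=\frac1{2\tau}\int_0^\tau e^{it\Delta}D(t+s)\,ds$, it suffices to bound the averages of $\Phi$.

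Apply Proposition~\ref{P:main} to \eqref{rescale}, with any $t_0\geq0$ and with $\Lambda=T^{-\alpha}$. By \eqref{gram}, there are bounded real sequences $a_j,a_j'$ such that
\[
\Re\langle h_j,h_k\rangle=a_{\min\{j,k\}}+a'_{\max\{j,k\}}+\mathcal O(L^{-1}+1_{j=k}).
\]
Consequently, for $0\leq l\leq L-2m$,
\[
\Bigl\|\sum_jc_jh_{l+j}\Bigr\|_{L^2}^2=\sum_{j,k}c_jc_k\bigl(a_{l+\min\{j,k\}}+a'_{l+\max\{j,k\}}\bigr)+\mathcal O(m^{-1}).
\]
We sum in $l$. Shifting the index by at most $2m$ changes $\sum_la_l$ and $\sum_la'_l$ by $\mathcal O(m)$. The unshifted sums drop out because $\sum_jc_j=0$. Thus
\[
\frac1L\sum_{l=0}^{L-2m}\Bigl\|\sum_jc_jh_{l+j}\Bigr\|_{L^2}^2\lesssim\frac mL+\frac1m\lesssim\frac1m.
\]
We combine this with \eqref{bad}, undo the scaling, and use $\Phi\leq2$ for the last $2m$ values of $l$. Recalling \eqref{nu}, we find
\[
\frac1L\sum_{l=0}^{L-1}\Phi(t_0+l\tau)\lesssim m^{-\frac12}+m^CT^{b}.
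\]
For $c$ small, the right side is bounded by a positive power of $\delta$. Averaging $t_0$ over an interval of length $\tau$ gives the same bound for the mean of $\Phi$ over any interval of length $T$, and hence over any longer interval.
\end{proof}

\section{Radiation}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use only \eqref{hyp}, which holds after dividing $u$ by a constant depending on $M_0$. For Schwartz $\psi$, the derivative of $\langle f(t),\psi\rangle$ is integrable by \eqref{disp}. Thus $f(t)$ has a weak limit $u_+$. Let $g=f-u_+$, so that $v=e^{it\Delta}g$ and $\|g\|_{L^2}\leq2$.

For $s<s'$, the Duhamel formula and \eqref{disp} give
\[
|\langle g(s)-g(0),g(s')\rangle|\lesssim\int_0^s\!\!\int_{s'}^\infty(t'-t)^{-2-2\alpha}\,dt'\,dt\lesssim(s'-s)^{-2\alpha}.
\]
To justify this, insert a smooth frequency cutoff, which is uniformly bounded on $L^q$, and pass to the limit. We also have $\langle g(0),g(s')\rangle\to0$ as $s'\to\infty$. Since $2\alpha<1$, it follows that for each fixed integer $m\geq2$,
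\begin{equation}\label{mean}
\Bigl\|\frac1m\int_t^{t+m}g(s)\,ds\Bigr\|_{L^2}\lesssim m^{-\alpha}\quad\text{for all large }t.
\end{equation}

We next cut off the source in time. Fix a large $t$. Let $\chi$ equal $1$ on $[t-m,t+m]$, vanish outside $I=[t-2m,t+2m]$, and interpolate linearly in between. On $I$, set
\[
\tilde g(s)=\chi(s)g(s)-\int_{t-2m}^s\chi'(s')g(s')\,ds'.
\]
Then $(i\partial_s+\Delta)e^{is\Delta}\tilde g=\chi F$ and $\|\tilde g\|_{L^2}\leq6$. Moreover $\tilde g(t-2m)=0$, and by \eqref{mean},
\begin{equation}\label{ends}
\|\tilde g(t+2m)\|_{L^2}+\sup_{|s-t|\leq m}\|\tilde g(s)-g(s)\|_{L^2}\lesssim m^{-\alpha}.
\end{equation}
Rescale $\frac16e^{is\Delta}\tilde g$ from $I$ to $[0,1]$ as in \eqref{rescale}, and apply Proposition~\ref{P:main} with $\Lambda=1$ and $L=4m^3$. In the original variables the grid has spacing $\tau=m^{-2}$ and contains $t$. Here $h_0=0$ and $\|h_L\|_{L^2}\lesssim m^{-\alpha}$, so \eqref{gram} gives $|\langle h_j,h_k\rangle|\lesssim m^{-\alpha}$ for $j\neq k$. The mean of any $m$ consecutive $h_j$ therefore has norm $\mathcal O(m^{-\alpha/2})$. Using \eqref{bad} and \eqref{ends}, we deduce that for all large $t$,
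\[
\sup_{0\leq s\leq\tau}\Bigl\|e^{i(t-s)\Delta}\frac1m\sum_{j=0}^{m-1}g(t+j\tau)\Bigr\|_{(\eps)}\lesssim m^{-\frac\alpha2}+\eps m^C.
\]
Replacing $t$ by $t+s$ and averaging over $s\in[0,\tau]$, we obtain
\[
\limsup_{t\to\infty}\|u_{1/m}(t)-e^{it\Delta}u_+\|_{(\eps)}\lesssim m^{-\frac\alpha2}+\eps m^C.
\]
Proposition~\ref{P:small} now gives
\[
\limsup_{T\to\infty}\int_T^{T+1}\|v(t)\|_{(\eps)}\,dt\lesssim m^{-\sigma_0}+m^{-\frac\alpha2}+\eps m^C.
\]
The theorem follows from \eqref{level} on taking $m\sim\eps^{-1/(2C)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $T_n\to\infty$ realize the lower limit. Where $|v|>\eps$, one of $|u|$ and $|e^{it\Delta}u_+|$ is at least $|v|/2$, so
\[
|v|^21_{|v|>\eps}\lesssim_\eps|u|^{p+2}+|e^{it\Delta}u_+|^{2+\frac4d}.
\]
The integral of the right side over $[T_n,T_n+1]\times\R^d$ tends to zero, by hypothesis and by Strichartz. Theorem~\ref{T1} then shows that $v(t)\to0$ in $L^2$ along a sequence of times. Hence $M(u_+)=M(u_0)$, and the weak convergence of $e^{-it\Delta}u(t)$ is strong.
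\end{proof}

\section{Global weak solutions}

\begin{proof}[Proof of Theorem~\ref{T2}]
Consider the equations
\begin{equation}\label{approx}
(i\partial_t+\Delta)u^n=F^n:=-\min\{|u^n|^p,n\}u^n,\qquad u^n(0)=u_0.
\end{equation}
The nonlinearity is Lipschitz on $L^2$ and is a real multiple of $u^n$. Thus \eqref{approx} has a unique global solution in $C_tL_x^2$, and its mass is constant. In particular $F^n$ is bounded in $L_t^\infty L_x^q$, uniformly in $n$.

It follows that $\langle u^n(t),\psi\rangle$ is uniformly Lipschitz in $t$ for each Schwartz $\psi$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ for every $t$, where $u$ is weakly continuous and $M(u(t))\leq M(u_0)$. For fixed $N$, the functions $(1-P_{>N})u^n$ converge pointwise and boundedly.

Let $I$ be a unit interval and $B$ a unit ball. The operators $P_{>N}$ are uniformly bounded on $L^1$ and $L^2$, so Proposition~\ref{P:small} yields
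\[
\|P_{>N}(u^n-u^n_\delta)\|_{L^1(I\times B)}\lesssim_{M(u_0)}\delta^{\sigma_0}.
\]
By Cauchy--Schwarz and \eqref{smooth},
\[
\|P_{>N}u^n_\delta\|_{L^2(I\times B)}^2\leq\frac1\delta\int_{I+[0,1]}\|P_{>N}e^{i(t-s)\Delta}u^n(s)\|_{L^2_{t,x}(\R\times B)}^2\,ds\lesssim\frac{M(u_0)}{\delta N}.
\]
With $\delta=N^{-1/2}$, we see that $P_{>N}u^n\to0$ in $L^1_{\mathrm{loc}}$ as $N\to\infty$, uniformly in $n$. Thus $u^n\to u$ in $L^1_{\mathrm{loc}}$, and almost everywhere along a further subsequence. Since $q>1$, Vitali's theorem gives $F^n\to-|u|^pu$ in $L^1_{\mathrm{loc}}$. Hence $u$ solves \eqref{nls}.

Finally, by the same Lipschitz bound, a solution of bounded mass on $[0,T)$ has a weak $L^2$ limit at time $T$. We extend the solution by taking this limit as new data.
\end{proof}

\section{The radial case}\label{S:radial}

We now take $d\geq2$ and $\frac4d<p<4$. For radial $u$, let $r=|x|$ and $w=r^{(d-1)/2}u$. Then
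\begin{equation}\label{w}
(i\partial_t+\partial_r^2)w=\tfrac{(d-1)(d-3)}{4r^2}w+r^{\frac{d-1}2}(i\partial_t+\Delta)u\qtq{for}r>0.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let $P_N^\pm$ be the Fourier multiplier on $\R$ with symbol $\chi(\pm\xi/N)$. The first lemma shows that a rough source is harmless at a distance, as long as the mass is bounded.

\begin{lemma}\label{L:line}
Let $|I|\leq1$, $0<h\leq1$ and $N\geq1$. Suppose $z:I\to L^2(\R)$ is weakly continuous and $(i\partial_t+\partial_r^2)z=G+\partial_rH$, with $H$ supported in $\{r\leq-h\}$. Then
\begin{multline*}
\|z\|_{L_t^4L_r^\infty(I\times(0,\infty))}+N^{\frac12}\|P_N^\pm z\|_{L_r^\infty L_t^2((0,\infty)\times I)}\\
\lesssim\|z\|_{L_t^\infty L_r^2}+\|G\|_{L_t^1L_r^2}+h^{-3}\|H\|_{L_t^1L_r^2}.
\end{multline*}
\end{lemma}

\begin{proof}
Write the Duhamel formula for $P_N^-z$ from the left endpoint of $I$. The data and $G$ are handled by Minkowski's inequality, the $L_t^4L_r^\infty$ Strichartz estimate, and the smoothing estimate $\||\partial_r|^{1/2}e^{it\partial_r^2}f\|_{L_r^\infty L_t^2}\lesssim\|f\|_{L^2}$ of \cite{KPV}. The contribution of $H$ involves the kernel
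\[
\int e^{ir\xi-it\xi^2}\xi\,\chi(-\xi/N)\,d\xi,\qquad t\geq0,\quad r\geq h.
\]
Its phase has derivative $r+2t|\xi|$, so three integrations by parts bound it by $\mathcal O(N^{-1}r^{-3})$. This contribution is therefore pointwise $\mathcal O(N^{-1}h^{-3}\|H\|_{L_t^1L_r^2})$.

For $P_N^+z$ we argue in the same way from the right endpoint of $I$. To bound $z$ itself, take $N=1$ and apply Bernstein's inequality to the remaining frequencies.
\end{proof}

\begin{proposition}\label{P:radial}
Let $u$ be radial and weakly continuous on $[0,T]$, with $M(u(t))\leq M_0$. Suppose \eqref{class} holds on this interval and $|(i\partial_t+\Delta)u|\leq|u|^{p+1}$ for $x\neq0$. Then for all $r_0>0$ and all $I\subset[0,T]$ with $|I|\leq1$,
\[
\|w\|_{L_t^4L_r^\infty(I\times(r_0,\infty))}\lesssim_{M_0,r_0}1.
\]
\end{proposition}

\begin{proof}
We may take $r_0\leq1$ and prove the bound on $(2r_0,\infty)$. Let $r_j=r_0(1+2^{-j})$ and $T_j=16^{-j}T_0$, with $T_0\leq1$ to be chosen. Let $a_j$ be the supremum of $\|w\|_{L_t^4L_r^\infty(I\times(r_j,\infty))}$ over $I\subset[0,T]$ with $|I|\leq T_j$. By \eqref{class}, $a_j\to0$.

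Put $h=\frac12(r_j-r_{j+1})$, and let $\phi$ be a smooth cutoff rising from $0$ at $r_{j+1}$ to $1$ at $r_j-h$. Apply Lemma~\ref{L:line}, translated by $r_j$, to $z=\phi w$. Here $H=2\phi'w$, and \eqref{w} gives
\[
|G|\lesssim_{r_0}(h^{-2}|w|+|w|^{p+1})1_{r>r_{j+1}}.
\]
We have $T_jh^{-4}\lesssim_{r_0}1$, and an interval of length $T_j$ consists of $16$ intervals of length $T_{j+1}$. H\"older's inequality in time thus yields
\[
a_j\leq C_0\bigl(1+T_0^{1-\frac p4}(2a_{j+1})^p\bigr),\qquad C_0=C_0(M_0,r_0).
\]
Choose $T_0$ with $T_0^{1-p/4}(4C_0)^p\leq1$. Then $a_{j+1}\leq2C_0$ implies $a_j\leq2C_0$. Downward induction gives $a_0\leq2C_0$, and we cover $I$ by intervals of length $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
The solutions $u^n$ of \eqref{approx} are radial. They satisfy \eqref{class} by Lemma~\ref{L:line}, since $|F^n|\leq n|u^n|$. By Proposition~\ref{P:radial}, the corresponding $w^n$ are bounded in $L_t^4L_r^\infty\cap L_t^\infty L_r^2\subset L^6_{t,r}$ on $[0,T]\times(r_0,\infty)$, uniformly in $n$.

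Let $\phi$ be a smooth cutoff that vanishes near $r=0$ and equals $1$ for $r\geq r_0$. By Lemma~\ref{L:line}, $P_N^\pm(\phi w^n)$ is $\mathcal O(N^{-1/2})$ in $L^2$ on bounded subsets of $\{r>2r_0\}$. As $\partial_t(\phi w^n)$ is locally bounded in $L_t^{4/p}H_r^{-2}$, the remaining frequencies are equicontinuous.

A subsequence of $u^n$ therefore converges in $L^2_{\mathrm{loc}}$ away from the origin, almost everywhere, and weakly in $L^2$ at every time. The limit $u$ is weakly continuous and obeys \eqref{class} and the mass bound. Since $p+1<6$, Vitali's theorem gives $F^n\to-|u|^pu$ in $L^1_{\mathrm{loc}}$ away from the origin. If $p<1$, the bound on $F^n$ in $L_t^\infty L_x^{2/(1+p)}$ gives this convergence near the origin as well.

For a radial $H^1$ solution that blows up at time $T$, Proposition~\ref{P:radial} holds uniformly up to $T$. The solution thus has a weak $L^2$ limit at $T$, from which we continue it.
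\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
Let $\beta=\min\{2,\frac{(d-1)p}2\}>1$. We may assume $\beta^{-1}<\gamma<1$. Constants may now depend on $u$ and $\gamma$. Proposition~\ref{P:radial} gives
\begin{equation}\label{tail}
\sup_{t\geq0}\int_t^{t+1}\bigl\||u|^pu\bigr\|_{L^2(|x|>R)}\,ds\lesssim R^{-\beta}\qtq{for}R\geq1.
\end{equation}
If $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$, then $e^{it\Delta}\psi$ and its derivatives decay rapidly in $t$ on $\{|x|\leq2ct\}$, for some $c>0$. Testing the equation against $\chi(|x|/ct)e^{it\Delta}\psi$ and using \eqref{tail}, we see that $\langle u(t),e^{it\Delta}\psi\rangle$ converges. Hence $e^{-it\Delta}u(t)$ has a weak limit $u_+$.

Let $z=r^{(d-1)/2}(u-e^{it\Delta}u_+)$, extended by zero to $r<0$. By \eqref{w}, $G=(i\partial_t+\partial_r^2)z$ obeys the bound \eqref{tail} in $L^2(R,\infty)$. Moreover,
\begin{equation}\label{weak0}
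\lim_{s\to\infty}\langle z(s),e^{is\partial_r^2}\psi\rangle=0\qtq{for all}\psi\in L^2(\R).
\end{equation}
To see this, recall that $e^{is\Delta}f=(2is)^{-d/2}e^{i|x|^2/4s}\hat f(x/2s)+o_{L^2}(1)$ in every dimension. It follows that $|x|^{-(d-1)/2}(e^{is\partial_r^2}\psi)(|x|)$ is asymptotic in $L^2(\R^d)$ to a free wave, so \eqref{weak0} holds by the definition of $u_+$.

Fix a large $t$, and set
\[
R=t^\gamma,\qquad k=R/t,\qquad R(s)=R+\tfrac k2\max\{s-t,0\}.
\]
Let $\psi\in C_c^\infty(20R,\infty)$ with $\|\psi\|_{L^2}=1$. Split it as $\psi_+=P_k^+\psi$ and $\psi_-=\psi-\psi_+$. We follow $\Psi_\pm(s)=e^{i(s-t)\partial_r^2}\psi_\pm$ for $s\geq t$ in the $+$ case, and for $0\leq s\leq t$ in the $-$ case.

In both cases, for $0\leq r\leq2R(s)$, $y\geq20R$ and $\xi$ in the support of the relevant symbol, the derivative of the phase of the kernel satisfies
\[
|r-y-2(s-t)\xi|\gtrsim y+|s-t|(|\xi|+k)\gtrsim y+R(s).
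\]
Repeated integration by parts bounds the kernel and its $r$-derivative by $C_Kk\,[k(y+R(s))]^{-K}$, for all large $K$. Since $kR(s)\geq R(s)^{2-1/\gamma}$ and $\gamma>\frac12$, we get
\[
\|\Psi_\pm(s)\|_{H^1(0,2R(s))}\lesssim R(s)^{-2}.
\]
Thus $J_\pm(s)=\langle z(s),\chi(r/R(s))\Psi_\pm(s)\rangle$ satisfies
\[
|J_\pm'(s)|\lesssim\|G(s)\|_{L^2(R(s),\infty)}+R(s)^{-2}.
\]
We have $|J_-(0)|\leq\|z(0)\|_{L^2(R,\infty)}$, while $J_+(s)\to0$ as $s\to\infty$ by \eqref{weak0}. Integrating over $[0,t]$ and $[t,\infty)$ respectively, we obtain
\[
|\langle z(t),\psi\rangle|\leq|J_-(t)|+|J_+(t)|\lesssim\|z(0)\|_{L^2(R,\infty)}+t^{1-\beta\gamma}.
\]
Hence $\|z(t)\|_{L^2(20t^\gamma,\infty)}\to0$. As $\gamma>\beta^{-1}$ was arbitrary, the factor $20$ may be removed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} A. K. Arora, B. Dodson, and J. Murphy, \emph{Scattering below the ground state for the 2d radial nonlinear Schr\"odinger equation.} Proc. Amer. Math. Soc. \textbf{148} (2020).

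\bibitem{CIW} A. Carbery, M. Iliopoulou, and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type.} Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2302.11877.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$.} Ann. of Math. \textbf{167} (2008).

\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations.} J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{Enss} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials.} Comm. Math. Phys. \textbf{61} (1978).

\bibitem{FXC} D. Fang, J. Xie, and T. Cazenave, \emph{Scattering for the focusing energy-subcritical nonlinear Schr\"odinger equation.} Sci. China Math. \textbf{54} (2011).

\bibitem{FK} G. Fibich and M. Klein, \emph{Continuations of the nonlinear Schr\"odinger equation beyond the singularity.} Nonlinearity \textbf{24} (2011).

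\bibitem{Glassey} R. T. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations.} J. Math. Phys. \textbf{18} (1977).

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, and H. Wang, \emph{On Falconer's distance set problem in the plane.} Invent. Math. \textbf{219} (2020).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998).

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations.} Indiana Univ. Math. J. \textbf{40} (1991).

\bibitem{LS} Baoping Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations.} Preprint.

\bibitem{LY} Bin Liu and B. Yang, \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\leq1/2$.} Preprint, arXiv:2612.14554.

\bibitem{Merle} F. Merle, \emph{On uniqueness and continuation properties after blow-up time of self-similar solutions of nonlinear Schr\"odinger equation with critical exponent and critical mass.} Comm. Pure Appl. Math. \textbf{45} (1992).

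\bibitem{Ruf} W. Ruffenach, \emph{Wave collapse proliferation as a mechanism for anomalous dissipation and spontaneous stochasticity.} Preprint, arXiv:2607.18788.

\bibitem{Sjolin} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation.} Duke Math. J. \textbf{55} (1987).

\bibitem{SW} A. Soffer and X. Wu, \emph{On the large time asymptotics of Schr\"odinger type equations with general data.} Preprint, arXiv:2203.00724.

\bibitem{TaoBil} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids.} Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{TaoRad} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation.} Dyn. Partial Differ. Equ. \textbf{1} (2004).

\bibitem{TaoAttr} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations.} Dyn. Partial Differ. Equ. \textbf{4} (2007).

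\bibitem{TaoWeak} T. Tao, \emph{Global existence and uniqueness results for weak solutions of the focusing mass-critical nonlinear Schr\"odinger equation.} Anal. PDE \textbf{2} (2009), 61--81.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures.} J. Amer. Math. Soc. \textbf{11} (1998).

\bibitem{Vega} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data.} Proc. Amer. Math. Soc. \textbf{102} (1988).

\end{thebibliography}
\end{document}
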